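\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tk}{\tilde k}
\newcommand{\tE}{\tilde E}
\newcommand{\tka}{\tilde\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of the stability of gauge classes]{A Short Proof of the
Stability of Gauge Classes in Inverse Stationary Transport in Refractive Media}
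\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDowall, Stefanov and Tamasan proved that, on a simple Riemannian manifold,
the gauge class of the attenuation and scattering coefficients is a Lipschitz
function of the albedo operator. We give a short, self-contained proof. In
dimensions three and higher it needs no estimate on multiple scattering. In
dimension two it rests on a triangle inequality for angles.
\end{abstract}

\maketitle

\section{Introduction}

We consider the recovery of the optical parameters of a refractive medium from
measurements at its boundary. The medium is a bounded smooth domain
$M\subset\R^n$, $n\ge2$, with a known Riemannian metric $g$. We assume that
$(M,g)$ is \emph{simple}: the boundary is strictly convex, and the exponential
map at each point of $\overline M$ is a diffeomorphism from its domain onto
$\overline M$. The particle density $u$ on the unit sphere bundle $SM$ solves
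\begin{equation}\label{TE}
\D u+au=\int_{S_xM}k(x,v',v)u(x,v')\,d\omega_x(v'),\qquad u|_{\Gamma_-}=f.
\end{equation}
Here $\D$ generates the geodesic flow, $a(x,v)$ is the attenuation, $k$ is the
scattering kernel, and $d\omega_x$ is the Riemannian measure on $S_xM$. With
$\nu$ the outer unit normal and $dS$ the area element of $\partial M$, the
sets $\Gamma_\pm=\{(x,v)\in\partial SM:\pm\ip{v,\nu}>0\}$ carry the measure
\begin{equation}\label{flux}
d\mu=|\ip{v,\nu}|\,d\omega_x(v)\,dS(x).
\end{equation}
We call \eqref{TE} \emph{well posed} if each $f\in L^1(\Gamma_-)$ gives a
unique solution $u\in L^1(SM)$, depending continuously on $f$. The usual
subcriticality conditions guarantee this \cite{ChSt99,Mc04,AsYa15}. The data
are given by the albedo operator $\A f=u|_{\Gamma_+}$.

For attenuation independent of $v$, uniqueness in dimensions $n\ge3$ is due to
Choulli and Stefanov \cite{ChSt99}, who split the kernel of $\A$ into its
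ballistic, single scattering and multiple scattering parts. Stability was
studied by Wang \cite{Wa99} and by Bal and Jollivet \cite{BaJo08}. Stefanov
and Uhlmann \cite{StUh03} treated small $k$ in the plane, and McDowall
\cite{Mc04,Mc05} treated simple metrics. When $a$ depends on $v$, Stefanov and
Tamasan \cite{StTa09} found the following obstruction to uniqueness; see
\cite{MST-eq} for refractive media.

\begin{definition}
A \emph{gauge} is a function $\phi>0$ with $\phi,1/\phi,\D\phi\in L^\infty(SM)$
and $\phi=1$ on $\Gamma_\pm$. The class $\ip{a,k}$ consists of the pairs
\begin{equation}\label{gauge}
a'=a-\D\log\phi,\qquad k'(x,v',v)=\frac{\phi(x,v)}{\phi(x,v')}\,k(x,v',v),
\end{equation}
where $\phi$ ranges over all gauges.
\end{definition}

The substitution $u\mapsto\phi u$ shows that all pairs in a class have the same
albedo operator. McDowall, Stefanov and Tamasan proved that $\A$ determines the
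class with Lipschitz stability, first in Euclidean domains \cite{MST-st} and
then for simple metrics \cite{MST}. We reprove both theorems of \cite{MST};
they are Theorems \ref{thm3} and \ref{thm2} below.

For $n\ge3$, the proof in \cite{MST} follows \cite{BaJo08}. It takes from
\cite{Mc04} the theorem that multiple scattering has an integrable kernel,
concentrates the source at a Lebesgue point, builds test functions on tubes
around a geodesic by parallel transport, and shrinks the tubes. The later work
on magnetic flows \cite{AsYa15} and on Wasserstein errors \cite{BaJo18} also
relies on the regularity of the multiple scattering kernel. We use none of
these steps. For purely functional analytic reasons, the response to one
incoming ray is a measure, so it can be tested against a Borel function carried
by a null set. On the function we choose, the multiple scattering term is
\emph{identically zero} (Lemma \ref{vanish}).

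For $n=2$, the proof in \cite{MST} imports several kernel estimates from
\cite{Mc05}, among them a logarithmic bound for double scattering. We replace
them by one inequality for the angles of a geodesic polygon (Lemma
\ref{angles}), which handles all orders of scattering at once. The curvature
condition imposed in \cite{MST} for $n=2$ is not needed, and in no dimension do
we use the signs of $a$ and $k$.

Several ideas are borrowed. The expansion by number of collisions, and the
dimension count that isolates single scattering, go back to \cite{ChSt99}.
Testing against the sign of a difference of kernels is from \cite{BaJo08,MST},
and transposed transport operators are used in \cite{BaJo18}. The
representative in Section \ref{sec:gauge} is that of \cite{MST-st,MST}. The
absorption of multiple scattering for small $k$ is from \cite{StUh03,Mc05}.
Distributing a subadditive weight over a product of kernels is a familiar
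device for matrices with off-diagonal decay; see \cite{Ja90}. Beyond textbook
measure theory and Riemannian geometry, the only results we quote are the
standard facts stated in Section \ref{sec:geo}.

\section{The space of geodesics and the larger domain}\label{sec:geo}

Let $\G$ be the set of maximal unit speed geodesics
$\gamma:(0,\tau(\gamma))\to M$, and write $\vec\gamma=(\gamma,\dot\gamma)$.
Simplicity gives $\tau\le L:=\diam(M)$, as well as the following property.
\begin{itemize}
\item[(G)] No geodesic visits a point twice, and a geodesic sharing two points
with $\gamma$ is either $\gamma$ or its reverse.
\end{itemize}
Entry and exit vectors identify $\G$ with each of the manifolds $\Gamma_\pm$.
Let $\gamma_{x,v}\in\G$ be the geodesic with velocity $v$ at $x$. We regard a
function $h$ on $\G$ also as the function $h(x,v)=h(\gamma_{x,v})$ on $SM$.

We use two consequences of the invariance of the Liouville measure; see
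\cite{Sh94}. First, the flux \eqref{flux} defines the same measure on geodesics
whichever transversal hypersurface is used to parametrize them locally. In
particular, $\Gamma_-$ and $\Gamma_+$ induce the same finite measure $\mu$ on
$\G$, and $\A$ acts on $L^1(\G)$. Second, Santal\'o's formula holds:
\begin{equation}\label{santalo}
\int_{SM}q\,d\omega_x\,dx=\int_\G Iq\,d\mu,\qquad
Iq(\gamma):=\int_0^{\tau(\gamma)}q(\vec\gamma(t))\,dt.
\end{equation}

We also use the fact that a simple metric extends to a simple metric on a
domain containing the closure of the given one \cite{StUh04}. The theorems of
\cite{MST} are formulated after such an enlargement, with the coefficients
extended by zero. A geodesic of the larger domain meets the original one in at
most one interval, and $u$ is constant before and after it. The new albedo
operator is therefore the direct sum of the old one and an identity, and the
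$L^1$ operator norm of a difference of albedo operators is unchanged.

We adopt the same convention. From now on $M$ is the larger domain, and all
given coefficients vanish for $x$ outside a fixed compact set $K\subset M$.
This enters only in Lemma \ref{gaugelemma}, through the constant
\begin{equation}\label{c0}
c_0:=\inf\{\tau(\gamma):\gamma\text{ meets }K\}>0.
\end{equation}

\section{The albedo operator's kernel as a measure}\label{sec:kernel}

Let $S^2M=\{(x,v',v):x\in M,\ v',v\in S_xM\}$. We assume that the
coefficients are real and that
\begin{equation}\label{bounds}
|a(x,v')|\le\Sigma,\qquad \int_{S_xM}|k(x,v',v)|\,d\omega_x(v)\le\rho
\end{equation}
for almost every $(x,v')$. We choose Borel representatives for which these
bounds hold everywhere. Put
\[
Pq(\vec\gamma(t))=\int_0^tq(\vec\gamma(s))\,ds,\qquad
P^*q(\vec\gamma(t))=\int_t^{\tau(\gamma)}q(\vec\gamma(s))\,ds.
\]
The attenuation factors before a point, after it, and along the whole geodesic
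are
\[
E_-=e^{-Pa},\qquad E_+=e^{-P^*a},\qquad E=E_-E_+=e^{-Ia}.
\]
All three lie between $1/\lambda$ and $\lambda:=e^{\Sigma L}$. Define
\begin{align*}
\kappa(x,v',v)&=E_-(x,v')\,k(x,v',v)/E_-(x,v),\\
b(x,v',v)&=E_-(x,v')\,k(x,v',v)\,E_+(x,v)=\kappa(x,v',v)E(x,v),
\end{align*}
and
\begin{align*}
Tq(x,v)&=\int_{S_xM}\kappa(x,v',v)q(x,v')\,d\omega_x(v'),\\
T^*q(x,v')&=\int_{S_xM}\kappa(x,v',v)q(x,v)\,d\omega_x(v).
\end{align*}
The operators $P,T$ are bounded on $L^1(SM)$, with transposes $P^*,T^*$ by
\eqref{santalo} and Fubini's theorem. The formulas for $P^*$, $T^*$ and $I$
make sense at \emph{every} point when $q$ is a bounded Borel function. They
produce bounded Borel functions and respect bounded pointwise limits.

In terms of $w=u/E_-$, equation \eqref{TE} reads $\D w=Tw$. Integration along
geodesics gives
\begin{equation}\label{IE}
w=f+PTw,\qquad \A f=E\,(f+ITw).
\end{equation}

\begin{proposition}\label{kernel}
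Assume \eqref{bounds} and that \eqref{TE} is well posed. For each $\gamma\in\G$
there are finite signed Borel measures $\alpha_\gamma$ on $\G$ and $m_\gamma$
on $SM$ such that, for all bounded Borel functions $h$ on $\G$,
\begin{equation}\label{alpha}
\begin{split}
\int_\G h\,d\alpha_\gamma=E(\gamma)h(\gamma)
&+\int_0^{\tau(\gamma)}\!\!\int_{S_{\gamma(t)}M}
b(\vec\gamma(t),v)\,h(\gamma(t),v)\,d\omega(v)\,dt\\
&+\int_{SM}T^*P^*T^*(Eh)\,dm_\gamma.
\end{split}
\end{equation}
For each fixed $h$, this equals $\A^*h(\gamma)$ for almost every $\gamma$.
\end{proposition}

\begin{proof}
The map $W:f\mapsto w$ is bounded from $L^1(\G)$ to $L^1(SM)$. By \eqref{IE},
$\A f=E(f+ITf+ITPTWf)$. Transposing with the help of \eqref{santalo}, we get
\begin{equation}\label{dual}
\A^*h=Eh+IT^*(Eh)+W^*T^*P^*T^*(Eh).
\end{equation}

Like any bounded operator between these spaces, $W$ is given by measures. This
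is classical (cf.\ \cite[Section VI.8]{DuSc58}), and we recall the argument.
Let $Q$ be a countable dense $\mathbb Q$-linear subspace of $C_0(SM)$. For
$\gamma$ outside one null set, $q\mapsto W^*q(\gamma)$ is $\mathbb Q$-linear on
$Q$ and bounded by $\|W\|\sup|q|$. By the Riesz theorem it is integration
against a measure $m_\gamma$ of total variation at most $\|W\|$. On the null
set, put $m_\gamma=0$. The property
\[
W^*q(\gamma)=\int_{SM}q\,dm_\gamma\quad\text{for almost every }\gamma
\]
holds for $q\in Q$. It passes to bounded pointwise limits, since both sides
then converge weak-$*$ in $L^\infty(\G)$. Hence it holds for each bounded Borel
function $q$.

By \eqref{dual}, the right side of \eqref{alpha} now equals $\A^*h(\gamma)$
almost everywhere. For every $\gamma$ it is linear in $h$ and continuous under
bounded pointwise limits, so it defines a finite signed measure
$\alpha_\gamma$.
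\end{proof}

\section{Statement of the main results}

A tilde marks the objects attached to a second pair $(\ta,\tk)$. Given norms
for the two coefficients, the distance $\Delta(\ip{a,k},\ip{\ta,\tk})$ is the
infimum of $\max\{\|a'-\ta'\|,\|k'-\tk'\|\}$ over $(a',k')\in\ip{a,k}$ and
$(\ta',\tk')\in\ip{\ta,\tk}$.

\medskip
\noindent\textbf{Case $n\ge3$.} Here $\|\A-\tA\|$ is the operator norm from
$L^1(\Gamma_-,d\mu)$ to $L^1(\Gamma_+,d\mu)$.

\begin{theorem}[{\cite[Theorem 4.1]{MST}}]\label{thm3}
Let $(M,g)$ be simple, $n\ge3$. Suppose that $(a,k)$ and $(\ta,\tk)$ satisfy
\eqref{bounds} and give well posed problems. Then some $(a',k')\in\ip{a,k}$
satisfies
\begin{align*}
\|a'-\ta\|_{L^\infty(SM)}&\le c_0^{-1}e^{\Sigma L}\,\|\A-\tA\|,\\
\|k'-\tk\|_{L^1(S^2M)}&\le\mu(\Gamma_-)\,e^{6\Sigma L}(1+2L\rho)\,\|\A-\tA\|.
\end{align*}
In particular, $\Delta(\ip{a,k},\ip{\ta,\tk})\le C\|\A-\tA\|$ for these norms.
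\end{theorem}

Since $\mu(\Gamma_-)$ is a dimensional multiple of $\mathrm{Vol}(\partial M)$,
the geometry enters $C$ only through $n$, $c_0$, $\diam(M)$ and
$\mathrm{Vol}(\partial M)$. These are the quantities that appear in the
constant computed in \cite[Section 6]{MST}.

\medskip
\noindent\textbf{Case $n=2$.} We say that $\gamma',\gamma\in\G$ \emph{cross} if
they meet transversally, and we denote their angle by
$\psi(\gamma',\gamma)\in(0,\pi)$. For small bounded $k$, we show in Section
\ref{sec:2d} that \eqref{TE} is well posed and that
\begin{equation}\label{beta}
\A f(\gamma)=E(\gamma)f(\gamma)
+\int_\G\beta(\gamma',\gamma)f(\gamma')\,d\mu(\gamma')
\end{equation}
with $\beta$ integrable. The norm used in \cite{MST} is
\[
\|\A-\tA\|_*=\max\bigl\{\|E-\tE\|_\infty,\
\|(\beta-\tilde\beta)\sin\psi\|_\infty\bigr\},
\]
where the second essential supremum is over crossing pairs.

\begin{theorem}[{\cite[Theorem 4.2]{MST}}]\label{thm2}
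Let $(M,g)$ be simple, $n=2$, and let $\Sigma>0$. There are
$\rho=\rho(\Sigma,M,g)>0$ and $C=C(\Sigma,M,g,c_0)$ such that, whenever
$\|a\|_\infty,\|\ta\|_\infty\le\Sigma$ and
$\|k\|_\infty,\|\tk\|_\infty\le\rho$,
\[
\Delta(\ip{a,k},\ip{\ta,\tk})\le C\|\A-\tA\|_*,
\]
with $\Delta$ taken in $L^\infty(SM)\times L^\infty(S^2M)$.
\end{theorem}

As in \cite{MST}, the number $c_0$ is part of the geometry, fixed by the
enlargement of the domain.

\section{The estimate along one ray}

Throughout this section $n\ge3$, and the hypotheses of Theorem \ref{thm3} hold.

\begin{lemma}\label{vanish}
Let $\gamma\in\G$, and let $h$ be a bounded Borel function on $\G$ that
vanishes on every geodesic disjoint from $\gamma$. Then $T^*P^*T^*h=0$ at every
point of $SM$.
\end{lemma}

\begin{proof}
Let $x$ be a point not on $\gamma$. The directions at $x$ whose geodesics meet
$\gamma$ form the two smooth curves
$t\mapsto\pm\exp_x^{-1}\gamma(t)/|\exp_x^{-1}\gamma(t)|$. These are null sets
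in $S_xM$, which has dimension at least two. Thus $T^*h(x,\cdot)=0$ for all $x$
not on $\gamma$.

By (G), along a geodesic other than $\gamma$ and its reverse, $T^*h$ is then
nonzero at one point at most. So $P^*T^*h$ vanishes along such a geodesic.
Consequently $P^*T^*h$ is nonzero for at most two directions in each sphere
$S_xM$, and the last integration $T^*$ gives zero.
\end{proof}

\begin{theorem}\label{ray}
For almost every $\gamma\in\G$,
\begin{equation}\label{rayest}
|E-\tE|(\gamma)+\int_0^{\tau(\gamma)}\!\!\int_{S_{\gamma(t)}M}
|b-\tb|(\vec\gamma(t),v)\,d\omega(v)\,dt\le\|\A-\tA\|.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{kernel}, for $\gamma$ outside one null set we have
\begin{equation}\label{TV}
\Bigl|\int_\G h\,d(\alpha_\gamma-\tilde\alpha_\gamma)\Bigr|\le\|\A-\tA\|
\end{equation}
for all $h$ in a countable dense subset of the unit ball of $C_0(\G)$. Fix such
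a $\gamma$. The total variation of $\alpha_\gamma-\tilde\alpha_\gamma$ is then
at most $\|\A-\tA\|$. Hence \eqref{TV} holds for \emph{every} Borel function
with $|h|\le1$, and we may let $h$ depend on $\gamma$. Set
\begin{align*}
h(\gamma)&=\sgn(E-\tE)(\gamma),\\
h(\gamma_{\gamma(t),v})&=\sgn(b-\tb)(\vec\gamma(t),v)
\quad\text{for }0<t<\tau(\gamma),\ v\ne\pm\dot\gamma(t),
\end{align*}
and $h=0$ on all other geodesics.

By (G), the map $(t,v)\mapsto\gamma_{\gamma(t),v}$ is injective on the
indicated set and omits $\gamma$, so $h$ is well defined. A continuous
injection of a $\sigma$-compact set takes Borel sets to Borel sets, so $h$ is
Borel. Lemma \ref{vanish}, applied to $Eh$ and to $\tE h$, removes the last
term of \eqref{alpha} for both media. The remaining terms turn \eqref{TV} into
\eqref{rayest}.
\end{proof}

\section{Stability up to a gauge}\label{sec:gauge}

The passage from $(E,b)$ to the coefficients is a pointwise computation, valid
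for all $n\ge2$.

\begin{lemma}\label{gaugelemma}
Suppose that $|a|,|\ta|\le\Sigma$ and $\|E-\tE\|_\infty\le\eps$. Then some
$(a',k')\in\ip{a,k}$ satisfies, almost everywhere,
\begin{equation}\label{pointwise}
|a'-\ta|\le\lambda\eps/c_0,\qquad
|k'-\tk|\le\lambda^6\bigl(|b-\tb|+2\eps|\tk|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=I(a-\ta)=\log\tE-\log E$. Since $E,\tE\ge1/\lambda$, we have
$|\eta|\le\min\{2\Sigma L,\lambda\eps\}$. Put
\[
a'=\ta+\eta/\tau,\qquad \phi=e^{P(a-a')}.
\]
The function $\eta$ vanishes on geodesics that miss $K$, so \eqref{c0} gives
the first estimate. Moreover, $\D\log\phi=a-a'$ is bounded and $I(a-a')=0$.
Thus $\phi$ is a gauge taking $a$ to $a'$. Define $k'$ by \eqref{gauge}.

The attenuation factors of $a'$ are $E'_-=\phi E_-$ and $E'_+=E_+/\phi$, so
\[
b(x,v',v)=E'_-(x,v')\,k'(x,v',v)\,E'_+(x,v).
\]
By the definition of $a'$, this says that $b=e^{-\sigma}\tilde Fk'$, where
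\[
\tilde F=\tE_-(x,v')\tE_+(x,v),\qquad
\sigma=P(\eta/\tau)(x,v')+P^*(\eta/\tau)(x,v).
\]
Since $\tb=\tilde F\tk$, we obtain
\[
k'-\tk=e^\sigma(b-\tb)/\tilde F+(e^\sigma-1)\tk.
\]
Now $|\sigma|\le2\|\eta\|_\infty$ gives $e^{|\sigma|}\le\lambda^4$ and
$|e^\sigma-1|\le|\sigma|e^{|\sigma|}\le2\lambda^5\eps$. Together with
$\tilde F\ge\lambda^{-2}$, this proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\eps=\|\A-\tA\|$. Theorem \ref{ray} and \eqref{santalo} give
$\|E-\tE\|_\infty\le\eps$ and $\|b-\tb\|_{L^1}\le\mu(\G)\eps$. By
\eqref{santalo} and \eqref{bounds}, $\|\tk\|_{L^1}\le\mu(\G)L\rho$. Apply Lemma
\ref{gaugelemma} and integrate the second inequality of \eqref{pointwise} over
$S^2M$.
\end{proof}

\section{Stability in two dimensions}\label{sec:2d}

On a surface Lemma \ref{vanish} fails, and multiple scattering has to be
estimated. The following inequality is enough for this.

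\begin{lemma}\label{angles}
There is $C_0=C_0(M,g)$ with the following property. If $\gamma_{i-1}$ crosses
$\gamma_i$ for $1\le i\le j$, and $\gamma_0$ crosses $\gamma_j$, then
\[
\sin\psi(\gamma_0,\gamma_j)\le C_0\sum_{i=1}^j\sin\psi(\gamma_{i-1},\gamma_i).
\]
\end{lemma}

\begin{proof}
Place $\overline M$ in the interior of a simple surface $M'$, and identify
$\partial M'$ with the circle $\R/2\pi\Z$. Extend $\gamma\in\G$ to $M'$, and
let $\Phi(\gamma)\in\R/2\pi\Z$ be the \emph{sum of its two endpoints}.

For $x\in\overline M$, let $z(\theta)\in\partial M'$ be the exit point of the
ray leaving $x$ with polar angle $\theta$. By strict convexity, $z$ is smooth
in $(x,\theta)$. It is a diffeomorphism of circles, with inverse given by
$y\mapsto\exp_x^{-1}y/|\exp_x^{-1}y|$. Orient $\theta$ so that $z'>0$. By
compactness, $c\le z'\le1/c$ with $c>0$ independent of $x\in\overline M$.

On the geodesics through $x$ we have $\Phi=z(\theta)+z(\theta+\pi)$. When
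$\theta$ increases by $\pi$, this sum increases by exactly $2\pi$. It is
therefore a diffeomorphism $\R/\pi\Z\to\R/2\pi\Z$, with derivative between $2c$
and $2/c$. The distance in $\R/\pi\Z$ between two directions at angle $\psi$ is
$\min\{\psi,\pi-\psi\}$, which lies between $\sin\psi$ and
$\frac\pi2\sin\psi$. Hence every crossing pair satisfies
\[
2c\sin\psi(\gamma',\gamma)\le\operatorname{dist}(\Phi(\gamma'),\Phi(\gamma))
\le\frac\pi c\sin\psi(\gamma',\gamma).
\]
The triangle inequality on the circle gives the lemma, with $C_0=\pi/(2c^2)$.
\end{proof}

By (G), the geodesics crossing a given $\gamma'$ are parametrized bijectively
as $\gamma=\gamma_{\gamma'(t),v}$ with $v\ne\pm\dot\gamma'(t)$. Computing the
flux \eqref{flux} through the curve $\gamma'$ gives Crofton's formula
\begin{equation}\label{crofton}
d\mu(\gamma)=\sin\psi(\gamma',\gamma)\,d\omega(v)\,dt.
\end{equation}
Let $p=1/\sin\psi$ on crossing pairs and $p=0$ on all other pairs. Then $p$ is
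symmetric, and
\begin{equation}\label{schur}
\int_\G p(\gamma',\gamma)\,d\mu(\gamma)=2\pi\tau(\gamma')\le2\pi L.
\end{equation}
We identify $(x,v',v)\in S^2M$, $v\ne\pm v'$, with the crossing pair
$(\gamma_{x,v'},\gamma_{x,v})$, so that $\kappa$ becomes a function of such
pairs. By \eqref{santalo} and \eqref{crofton}, null sets correspond under this
identification.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $|\kappa|,|\tka|\le r:=\lambda^2\rho$. Choose $\rho>0$ so small that
\begin{equation}\label{small}
2\pi Lr<1,\qquad C_0\sum_{j\ge2}j^2(2\pi Lr)^{j-1}\le\tfrac12.
\end{equation}
Let $\delta=\|\kappa-\tka\|_\infty$. After setting both kernels to zero on a
null set, we may assume that $|\kappa|,|\tka|\le r$ and $|\kappa-\tka|\le\delta$
everywhere.

The norm of $PT$ on $L^1(SM)$ and on $L^\infty(SM)$ is at most $2\pi Lr$. So
the problem is well posed in both spaces, and \eqref{IE} gives
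\[
\A f=E\Bigl(f+\sum_{j\ge1}IT(PT)^{j-1}f\Bigr).
\]
The transpose of the $j$th term of the sum is $IT^*(P^*T^*)^{j-1}$. Applying
\eqref{crofton} to each of its $j$ integrations in $(t,v)$, we see that this
term has the kernel
\[
s_j(\gamma_0,\gamma_j)=\int_{\G^{j-1}}\chi
\prod_{i=1}^j(p\kappa)(\gamma_{i-1},\gamma_i)\,
d\mu(\gamma_1)\cdots d\mu(\gamma_{j-1}).
\]
Here $\chi=1$ if each $\gamma_i$, $0<i<j$, meets $\gamma_{i-1}$ before it meets
$\gamma_{i+1}$, and $\chi=0$ otherwise. In particular $s_1=p\kappa$. By
\eqref{schur}, $\int|s_j|\,d\mu(\gamma_j)\le(2\pi Lr)^j$. Thus \eqref{beta}
holds with $\beta=E(\gamma)\sum_js_j$, and on crossing pairs
\begin{equation}\label{data}
\beta\sin\psi=E\,(\kappa+N),\qquad N:=\sin\psi\sum_{j\ge2}s_j,
\end{equation}
where $E$ is evaluated on the outgoing geodesic.

A product of $j$ values of $\kappa$ differs from the corresponding product for
$\tka$ by at most $jr^{j-1}\delta$. Each term of the sum in Lemma \ref{angles}
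cancels one factor $p$. Hence, at a crossing pair $(\gamma_0,\gamma_j)$,
\[
|s_j-\tilde s_j|\sin\psi\le C_0\,jr^{j-1}\delta\sum_{i=1}^j\int_{\G^{j-1}}
\prod_{l\ne i}p(\gamma_{l-1},\gamma_l)\,d\mu(\gamma_1)\cdots d\mu(\gamma_{j-1}).
\]
In the $i$th integral the chain is cut between $\gamma_{i-1}$ and $\gamma_i$.
Integrate away from the cut, first in $\gamma_{i-1},\dots,\gamma_1$ and then in
$\gamma_i,\dots,\gamma_{j-1}$. By \eqref{schur}, the result is at most
$(2\pi L)^{j-1}$. Summing over $j\ge2$ and using \eqref{small}, we get
\[
\|N-\tilde N\|_\infty\le\delta/2.
\]
The same argument, comparing $\tka$ with the zero kernel, gives
$\|\tilde N\|_\infty\le r/2$.

Let $\eps=\|\A-\tA\|_*$. By \eqref{data},
\[
E\,(\kappa-\tka+N-\tilde N)
=(\beta-\tilde\beta)\sin\psi+(\tE-E)(\tka+\tilde N).
\]
It follows that $\delta/2\le\lambda(1+3r/2)\eps$. Since $b=E\kappa$,
\[
\|b-\tb\|_\infty\le\lambda\delta+r\eps
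\le\bigl(\lambda^2(2+3r)+r\bigr)\eps.
\]
We also have $\|E-\tE\|_\infty\le\eps$ and $\|\tk\|_\infty\le\rho$, so Lemma
\ref{gaugelemma} completes the proof.
\end{proof}

\end{document}
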